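\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\CG}{\mathcal{CG}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Dbbb}{\mathbb{D}}

\begin{document}

\title{A short proof of the systolic inequality for geodesic currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed orientable surface of genus at least 2 and let $\nu$ be a period minimizing geodesic current on $S$. Martone and Zhang bounded the entropy of $\nu$ on any connected essential subsurface, from above and below, in terms of its systole length and its panted systole length. We give a short, self-contained proof of their theorem. It rests on two observations: shortest paths cross each other at most once, and short loops with a common base point commute. The proof also improves the constants in both inequalities.
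\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$, and let $\Gamma=\pi_1(S)$. A \emph{geodesic current} on $S$ is a locally finite $\Gamma$-invariant Borel measure $\nu$ on the space of unoriented geodesics of the universal cover. Through Bonahon's intersection pairing \cite{Bon}, it assigns a length $\ell(c):=i(\nu,c)$ to each closed geodesic $c$. The current is \emph{period minimizing} if, for every $T$, only finitely many closed geodesics have $\ell(c)\leq T$. Martone and Zhang \cite{MZ} showed that the length functions of positively ratioed representations, such as Hitchin representations, are of this form.

Fix a period minimizing current $\nu$ and a connected essential subsurface $S'\subset S$, possibly equal to $S$. Let $\CG(S')$ be the set of unoriented closed geodesics in $S'$, including the peripheral and the non-primitive ones. A \emph{minimal pants decomposition} $\Pmc$ of $S'$ consists of the boundary curves together with curves $c_1,c_2,\dots$, chosen successively for as long as possible, so that $c_j$ is $\ell$-shortest among the simple non-peripheral curves of $S'\setminus(c_1\cup\dots\cup c_{j-1})$. (Every minimal pants decomposition in the sense of \cite{MZ} has this property.) Fix any such $\Pmc$. The \emph{entropy}, the \emph{systole length} and the \emph{panted systole length} of $S'$ are
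\begin{align*}
h&=h_\nu(S'):=\limsup_{T\to\infty}\frac1T\log\#\{c\in\CG(S'):\ell(c)\leq T\},\\
L&=L_\nu(S'):=\min\{\ell(c):c\in\CG(S')\},\\
K&=K_\nu(S'):=\min\{\ell(c):c\in\CG(S')\text{ is not a multiple of a curve in }\Pmc\}.
\end{align*}
Note that $0<L\leq K$, because a curve of length zero would have infinitely many multiples of length zero. The main theorem of \cite{MZ} (Theorem 1.4 there) is the following.

\begin{thm}[Martone--Zhang]\label{MZ theorem}
There is a constant $C$, depending only on the topology of $S'$, such that every period minimizing $\nu$ satisfies
\[\frac14\log(2)\leq hK\leq C\cdot\left(\log(4)+1+\log\left(1+\frac1{x_0}\right)\right),\]
where $x_0$ is the positive solution of $(1+x)^{\lceil K/L-1\rceil}x=1$.
\end{thm}

The purpose of this article is to give a simpler proof. We obtain Theorem \ref{MZ theorem} from a stronger statement. As in \cite{MZ}, the current may have atoms and need not have full support.

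\begin{thm}\label{main theorem}
Let $N:=90|\chi(S')|$. Every period minimizing $\nu$ satisfies
\[\log(3)\leq hK\leq 4\log\left(\frac KL\right)+60N\log(N).\]
\end{thm}

Since $\log(K/L)\leq K/L-1$, this has the following immediate consequence. The corresponding constant in \cite{MZ} is exponential in $|\chi(S')|$.

\begin{cor}
Every period minimizing $\nu$ satisfies $hL\leq 60N\log(N)$.
\end{cor}

The only earlier proof of Theorem \ref{MZ theorem} that we know is the original one (Sections 5--7 and Appendix B of \cite{MZ}). Following Zhang \cite{Zha}, it encodes a closed geodesic by binodal edges and winding numbers relative to an ideal triangulation that spirals about $\Pmc$. It then proves separate length estimates for crossing pants curves, crossing binodal edges and winding, and counts the codes using Stirling's formula.

We use none of this. Instead, we cut $S'$ along a bounded number of shortest paths. Any other shortest path crosses each of them at most once, so shortest paths have boundedly many combinatorial types. A path of length less than $K/4$ is homotopic to a short loop followed by a shortest path. The short loops at a point all lie in one cyclic group, so there are only about $K/L$ of them. Thus short paths have $O(K/L)$ types, and cutting closed geodesics into short paths gives the upper bound.

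Several of the ingredients have earlier sources. For Riemannian metrics on closed surfaces, a topological bound on $hL$ is due to Sabourau (Theorem 1.2 of \cite{Sab}), and we claim no novelty for the general plan of comparing short paths with a system of shortest loops. Bounding entropy by cutting curves into short pieces is classical; see for example Katz--Sabourau \cite{KS}. The pseudo-distance of a current was studied by Glorieux \cite{Glo} and Burger--Iozzi--Parreau--Pozzetti \cite{BIPP}. The graph that we cut along is an equivariant version of Toussaint's relative neighborhood graph \cite{Tou}, and its edges split into two shortest paths just as the greedy loops of Erickson--Whittlesey \cite{EW} do. Lemma \ref{commute} is modeled on the Margulis lemma. Our lower bound streamlines the argument in Section 7.1 of \cite{MZ}, which also uses a free subgroup with short generators. Apart from standard facts about hyperbolic surfaces, everything we need is proved below.

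In Section \ref{background}, we recall the pseudo-distance of a current and show that short loops commute. Section \ref{shortest} bounds the number of types of shortest paths, and Section \ref{entropy} contains the proofs of Theorems \ref{main theorem} and \ref{MZ theorem}.

\section{Lengths and displacements}\label{background}

\textbf{For the rest of this article, fix a hyperbolic structure on $S$, and identify the universal cover of $S$ with the Poincar\'e disc $\Dbbb$.} Let $\Gamma':=\pi_1(S')\subset\Gamma$ and let $X\subset\Dbbb$ be the convex hull of its limit set. Then $\Gamma'$ acts freely and properly on $X$, and $X/\Gamma'$ is a compact surface with (possibly empty) geodesic boundary, whose interior is $S'$. We write $\ell(\gamma)$ for the length of the closed geodesic represented by $\gamma\neq\id$, and set $\ell(\id):=0$. The notations $[x,y]$ and $(x,y)$ always refer to closed and open hyperbolic segments.

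Recall that the axes of two non-identity elements of $\Gamma'$ either coincide or have no endpoint in common. They coincide exactly when the elements commute, and the stabilizer of an axis is infinite cyclic.

\subsection{The pseudo-distance of a current}
For a geodesic $l\subset\Dbbb$, let $s_l$ be the function that equals $0$ on $l$ and $\pm\frac12$ on the two sides of $l$. Define
\[d_\nu(x,y):=\int|s_l(x)-s_l(y)|\,d\nu(l).\]
The integrand does not depend on the choice of signs, and it vanishes off the compact set of geodesics that meet $[x,y]$. Hence $d_\nu$ is a finite $\Gamma$-invariant pseudo-distance.

\begin{lem}\label{pseudo}
Let $x,y,z\in\Dbbb$ and $\gamma\in\Gamma\setminus\{\id\}$.
\begin{enumerate}
\item If $y\in[x,z]$, then $d_\nu(x,z)=d_\nu(x,y)+d_\nu(y,z)$.
\item $d_\nu(x,\gamma x)\geq\ell(\gamma)$, with equality if $x$ is on the axis of $\gamma$.
\end{enumerate}
In particular, $\ell(\gamma^k)=|k|\,\ell(\gamma)$ for all integers $k$.
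\end{lem}

\begin{proof}
Statement (1) holds because each $s_l$ is monotone along $[x,z]$. For (2), let $y$ be on the axis of $\gamma$. By the definition of the intersection pairing, $\ell(\gamma)$ is the measure of the set of geodesics that cross the half-open segment $(y,\gamma y]$ transversely. Those crossing at $y$ have the same measure as those crossing at $\gamma y$, so $\ell(\gamma)=d_\nu(y,\gamma y)$. For arbitrary $x$ and $k\geq1$,
\[k\,\ell(\gamma)=d_\nu(y,\gamma^ky)\leq 2d_\nu(x,y)+k\,d_\nu(x,\gamma x).\]
Divide by $k$ and let $k\to\infty$.
\end{proof}

\subsection{Short loops commute}
The next lemma is the only place where $\Pmc$ enters the proof of the upper bound.

\begin{lem}\label{commute}
Let $a,b\in\Gamma'$ and $x\in X$. If $d_\nu(x,ax)+d_\nu(x,bx)<K$, then $a$ and $b$ commute.
\end{lem}

\begin{proof}
Suppose not. Then $a$, $b$, $ab$ and $ab^{-1}$ are non-trivial, and by Lemma \ref{pseudo} they have length less than $K$. So they represent multiples of curves in $\Pmc$, and any two axes of their conjugates in $\Gamma'$ are equal or disjoint. In particular, the axes of $a$ and $b$ are disjoint, and have a common perpendicular geodesic $l$.

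Replacing $b$ by $b^{-1}$ if necessary, we may assume that $a$ and $b$ both map the same side of $l$ strictly into itself. Then so does $ab$, so its axis crosses $l$. The reflection in $l$ conjugates $a$ to $a^{-1}$ and $b$ to $b^{-1}$, hence $ab$ to $(ba)^{-1}$. The axes of $ab$ and $ba$ therefore meet at a point of $l$, so they are equal. Since $ab=a(ba)a^{-1}$, this axis is preserved by $a$, and then also by $b$. Its stabilizer is cyclic, which is a contradiction.
\end{proof}

\section{Combinatorial description of shortest paths}\label{shortest}

The goal of this section is Proposition \ref{types}, which says that shortest paths have boundedly many types. To make shortest paths unique in their homotopy classes, we add a small multiple of the hyperbolic distance to $d_\nu$. \textbf{In this section, fix $\epsilon>0$ and let $d:=d_\nu+\epsilon\, d_{\hyp}$.} Distances, diameters and nearest points will refer to $d$, while topological terms refer to the usual topology of $X$. We do not assume that $d$ is continuous.

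The distance $d$ is $\Gamma'$-invariant, and each of its balls contains only finitely many points of any orbit. By Lemma \ref{pseudo},
\begin{equation}\label{straight}
d(x,z)=d(x,y)+d(y,z)\quad\text{if and only if}\quad y\in[x,z].
\end{equation}
In particular, $d(x,\cdot)$ is strictly increasing along every ray from $x$.

\subsection{Taut segments}

\begin{definition}
A set $I\subset X$ is \emph{taut} if $d(u,v)\leq d(u,\gamma v)$ for all $u,v\in I$ and $\gamma\in\Gamma'$.
\end{definition}

Informally, taut segments are the lifts of shortest paths in $X/\Gamma'$. Single points are taut, and so is the empty segment $(x,x)$.

\begin{lem}\label{taut}\
\begin{enumerate}
\item If $x$ is a nearest point to $y$ in the orbit $\Gamma'x$, then $(x,y)$ is taut.
\item Every set of diameter at most $L/2$ is taut.
\item If $I$ is a taut open segment and $J$ is taut, then $I$ meets $\gamma J$ for at most one $\gamma\in\Gamma'$.
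\end{enumerate}
\end{lem}

\begin{proof}
Proof of (1). If $x,u,v,y$ lie on $[x,y]$ in this order, then
\[d(x,u)+d(u,v)+d(v,y)=d(x,y)\leq d(x,\gamma y)\leq d(x,u)+d(u,\gamma v)+d(v,y).\]

Proof of (2). If $d(u,v)\leq L/2$ and $\gamma\neq\id$, then $d(u,\gamma v)\geq d(v,\gamma v)-d(u,v)\geq L/2$.

Proof of (3). After translating $J$, suppose that $u\in I\cap J$ and $v\in I\cap\gamma J$, and let $w:=\gamma^{-1}v\in J$. Since $I$ and $J$ are both taut, $d(u,v)=d(u,w)$. Since $I$ is open, there is $t\in I\setminus\{u\}$ with $u\in[t,v]$. Then
\[d(t,v)\leq d(t,w)\leq d(t,u)+d(u,w)=d(t,u)+d(u,v)=d(t,v).\]
By (\ref{straight}), $w$ lies on the ray from $t$ through $u$, at the same distance from $t$ as $v$. Hence $w=v$ and $\gamma=\id$.
\end{proof}

\subsection{The neighborhood graph}
Let $V\subset X$ be a non-empty finite union of $\Gamma'$-orbits, whose points we call \emph{vertices}.

\begin{definition}
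For distinct $u,v\in V$, the segment $[u,v]$ is an \emph{edge} if no $w\in V$ satisfies both $d(u,w)<d(u,v)$ and $d(w,v)<d(u,v)$. Let $G(V)$ be the union of all the edges.
\end{definition}

\begin{lem}\label{graph}\
\begin{enumerate}
\item $G(V)$ is path connected and contains $V$.
\item Distinct edges can meet only at a common endpoint.
\item Each edge $[u,v]$ has a point $m$ such that $(u,m)$ and $(m,v)$ are taut.
\end{enumerate}
\end{lem}

\begin{proof}
Proof of (1). Only finitely many distances between vertices lie below any given bound. By induction on $d(u,v)$, any two vertices $u,v$ are joined by a chain of edges.

For (2) and (3), we first claim that if $z$ lies on an edge $[u,v]$, then every vertex nearest to $z$ is $u$ or $v$. Suppose that $w\neq u,v$ is a nearest vertex, and note that then $z\neq u,v$. We have
\[d(u,w)\leq d(u,z)+d(z,w)\leq d(u,z)+d(z,v)=d(u,v).\]
Equality would put $w$ on the ray from $u$ through $z$, at the same distance from $u$ as $v$. So $d(u,w)<d(u,v)$, and by symmetry $d(w,v)<d(u,v)$. This contradicts the definition of an edge and proves the claim.

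Proof of (2). If two edges contain $z$, then a vertex $u$ nearest to $z$ is an endpoint of both. If $z\neq u$, both edges lie on the ray from $u$ through $z$, so one contains the other. By the claim, an edge has no vertex in its interior, so they are equal.

Proof of (3). Let $m$ be the point of $[u,v]$ at which the strictly increasing function $z\mapsto d(u,z)-d(z,v)$ changes sign. For every $z\in(u,m)$, the claim shows that $u$ is the vertex nearest to $z$, so $(u,z)$ is taut by (1) of Lemma \ref{taut}. Hence $(u,m)$ is taut. The same argument applies to $(m,v)$.
\end{proof}

\subsection{The type of a segment}
Given a $\Gamma'$-equivariant map $\lambda:X\to\Gamma'$, define the \emph{type} of a pair $x,y\in X$ to be $\tau(x,y):=\lambda(x)^{-1}\lambda(y)$. Types are $\Gamma'$-invariant, and
\begin{equation}\label{cocycle}
\tau(x,z)=\tau(x,y)\,\tau(y,z),\qquad\tau(x,\gamma x)=\lambda(x)^{-1}\gamma\,\lambda(x).
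\end{equation}
Recall that $N=90|\chi|$, where $\chi:=\chi(S')$. Products and powers of subsets of $\Gamma'$ are taken in the group.

\begin{prop}\label{types}
There are an equivariant map $\lambda:X\to\Gamma'$ and a set $F\subset\Gamma'$, with $\id\in F$ and $|F|\leq N^{3N}$, such that $\tau(x,y)\in F$ whenever $(x,y)$ is taut.
\end{prop}

\begin{proof}
Mark one point on each of the $n$ boundary components of $X/\Gamma'$, or a single point if $n=0$. Let $V\subset X$ be the preimage of the marked points, and let $G:=G(V)$.

\textbf{Step 1: There are at most $9|\chi|$ orbits of edges.} By (2) of Lemma \ref{graph}, the edges project to simple arcs that join marked points and have disjoint interiors. Being geodesic, these arcs are homotopically non-trivial and pairwise non-homotopic. So they are part of a topological triangulation whose vertices are the marked points. By Euler's formula, such a triangulation has $3|\chi|+3\max\{n,1\}-n$ edges. This is at most $9|\chi|$, because $n\leq|\chi|+2$. In particular, $G$ is a locally finite graph and is closed in $X$.

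\textbf{Step 2: $\Gamma'$ permutes the components of $X\setminus G$ freely.} Call these components \emph{faces}. The set $Z:=G\cup(\Dbbb\setminus X)$ is path connected, because $G$ is path connected and meets every component of $\partial X$. By cocompactness, every point of $\Dbbb$ is within a bounded hyperbolic distance of $Z$. Suppose that $\gamma\neq\id$ preserves a face, and join a point $x$ to $\gamma x$ inside that face. The $\langle\gamma\rangle$-translates of this path form a curve that misses $Z$ and joins the two fixed points of $\gamma$, while staying a bounded hyperbolic distance from the axis. But $Z$ has points arbitrarily far from the axis on both sides, and the curve separates them. This is a contradiction.

\textbf{Step 3: A fundamental domain.} Let $U$ be the union of one face from each orbit, and let $D$ be the closure of $U$. By Step 2, the sets $\gamma U$ are pairwise disjoint and open in $X$, and the sets $\gamma D$ cover $X$. An edge has two sides, so at most two edges in each orbit border $U$. Thus $D\setminus U$ is a union of at most $18|\chi|$ edges. By (3) of Lemma \ref{graph}, each edge is a union of three points and two taut segments, so $D\setminus U$ is a union of at most $N$ taut sets.

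Let $\Sigma:=\{\gamma\in\Gamma':D\cap\gamma D\neq\emptyset\}$. If $\gamma\in\Sigma$, then $D$ and $\gamma D$ share an edge or a vertex, so $\gamma$ sends some vertex in $D$ to a vertex in $D$. There are at most $N$ vertices in $D$ and the action is free, so $|\Sigma|\leq N^2$. Set $F:=\Sigma^{N+1}$, so that $\id\in F$ and $|F|\leq N^{2N+2}\leq N^{3N}$. Choose $\lambda$ equivariantly so that $x\in\lambda(x)D$ for all $x\in X$.

\textbf{Step 4: Taut segments have type in $F$.} Let $I=(x,y)$ be taut and non-empty. If $I$ lies in a face, it meets just one translate of $D$. Otherwise, since $I$ is connected, it meets $\gamma(D\setminus U)$ whenever it meets $\gamma D$. By (3) of Lemma \ref{taut}, this happens for at most $N$ elements $\gamma$. In either case, $I$ is covered by at most $N$ translates of $D$. These are closed, so they also cover the connected set $[x,y]$. We can therefore pass from $\lambda(x)D$ to $\lambda(y)D$ in at most $N+1$ steps, each from a translate of $D$ to one that meets it. This means that $\tau(x,y)\in\Sigma^{N+1}=F$.
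\end{proof}

\section{The systolic inequality}\label{entropy}

\subsection{The upper bound}
For a given $\epsilon>0$, let $d$, $\lambda$, $\tau$ and $F$ be as in Section \ref{shortest}. We first count the types of short segments, which need not be taut.

\begin{lem}\label{short types}
The set $A:=\{\tau(x,y):x,y\in X,\ d(x,y)<K/4\}$ has at most $|F|^3K/L$ elements.
\end{lem}

\begin{proof}
Let $B$ consist of the identity and all $\gamma\in\Gamma'$ with $\ell(\gamma)<K/2$ that commute with some element of $F^2\setminus\{\id\}$. The centralizer of such an element is a cyclic group $\langle\eta\rangle$, and $\ell(\eta^k)\geq|k|L$. So it contains at most $K/L$ non-identity elements of length less than $K/2$, and
\[|B|\leq1+(|F|^2-1)K/L\leq|F|^2K/L.\]
It is thus enough to show that $A\subset BF$.

Let $d(x,y)<K/4$. Translating both points, we may assume that $\lambda(x)=\id$, so that $\tau(x,\gamma x)=\gamma$ for all $\gamma$. Choose $\gamma$ so that $\gamma x$ is a nearest point to $y$ in $\Gamma'x$. Then $(\gamma x,y)$ is taut by (1) of Lemma \ref{taut}, so
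\[\tau(x,y)=\gamma\,\tau(\gamma x,y)\in\gamma F,\qquad\text{and}\qquad\ell(\gamma)\leq d(x,\gamma x)\leq2d(x,y)<K/2.\]
If $\gamma=\id$, we are done. Otherwise, choose $\beta\in\Gamma'\setminus\{\id\}$ to minimize $d(x,\beta x)$. Then $d(x,\beta x)+d(x,\gamma x)<K$, so $\beta$ and $\gamma$ commute by Lemma \ref{commute}. No two distinct points of $\Gamma'x$ are closer than $x$ and $\beta x$, so $[x,\beta x]$ is an edge of $G(\Gamma'x)$. With $m$ as in (3) of Lemma \ref{graph}, we get $\beta=\tau(x,m)\,\tau(m,\beta x)\in F^2$. Hence $\gamma\in B$.
\end{proof}

\begin{prop}\label{upper}
For every integer $k\geq1$,
\[\#\{c\in\CG(S'):\ell(c)<kK/4\}\leq\left(N^{15N}K/L\right)^k.\]
\end{prop}

\begin{proof}
The set in question is finite, so we can choose $\epsilon>0$ such that all its elements satisfy $\ell(c)+\epsilon\,\ell_{\hyp}(c)<kK/4$, where $\ell_{\hyp}$ is the hyperbolic length. Let $\gamma\in\Gamma'$ represent one of them, and let $z_0$ be on the axis of $\gamma$. Then $d(z_0,\gamma z_0)<kK/4$. Order $[z_0,\gamma z_0]$ starting from $z_0$, and for $j=1,\dots,k$ set
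\[z_j:=\sup\{z\in[z_0,\gamma z_0]:d(z_0,z)\leq jK/4\}.\]
Then $z_k=\gamma z_0$, and by (\ref{straight}), any two points of $(z_{j-1},z_j)$ are at distance less than $K/4$.

We claim that $\tau(z_{j-1},z_j)\in FAF$. This is clear if $z_{j-1}=z_j$. Otherwise, since the monotone function $d(z_0,\cdot)$ has one-sided limits, there are $x,y\in(z_{j-1},z_j)$ such that $(z_{j-1},x)$ and $(y,z_j)$ have diameter at most $L/2$. These two segments are taut by (2) of Lemma \ref{taut}, so
\[\tau(z_{j-1},z_j)=\tau(z_{j-1},x)\,\tau(x,y)\,\tau(y,z_j)\in FAF.\]

By (\ref{cocycle}), $\gamma$ is conjugate to $\tau(z_0,z_k)\in(FAF)^k$. So the number of closed geodesics being counted is at most $|FAF|^k$. Finally, Lemma \ref{short types} and Proposition \ref{types} give $|FAF|\leq|F|^5K/L\leq N^{15N}K/L$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
$hK\geq\log(3)$.
\end{prop}

\begin{proof}
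Let $c$ be a closed geodesic that realizes $K$. It is primitive, since a proper root of $c$ would be shorter and would not be a multiple of a curve in $\Pmc$. If $c$ is not simple, it crosses itself. If $c$ is simple, it crosses some $c_j\in\Pmc$, and we take the least such $j$. Then $c$ is a simple non-peripheral curve of $S'\setminus(c_1\cup\dots\cup c_{j-1})$, so $\ell(c_j)\leq\ell(c)=K$. In both cases, there are $a,b\in\Gamma'$ of length at most $K$ whose axes cross transversely at a point $x$. By Lemma \ref{pseudo}, $d_\nu(x,ax)\leq K$ and $d_\nu(x,bx)\leq K$. So every word of length $k$ in $a^{\pm1},b^{\pm1}$ has $\ell$-length at most $kK$.

Two non-commuting elements of $\Gamma$ freely generate a free group, so $H:=\langle a,b\rangle$ is free on $a$ and $b$. It has at least $3^{k-1}$ cyclically reduced words of length $k$, and these represent at least $3^{k-1}/k$ conjugacy classes of $H$.

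As $H$ is finitely generated and has no parabolic elements, the convex core of $\Dbbb/H$ is compact. Hence each fiber of the covering $\Dbbb/H\to\Dbbb/\Gamma'$ has at most $M$ points in the core, for some constant $M$. The core contains all closed geodesics of $\Dbbb/H$, and a lift of a loop is determined by its initial point. So, allowing for the two orientations, at most $2M$ conjugacy classes of $H$ represent any one element of $\CG(S')$. Therefore
\[\#\{c\in\CG(S'):\ell(c)\leq kK\}\geq\frac{3^{k-1}}{2Mk}\]
for all $k\geq 1$, and the proposition follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main theorem}]
The first inequality is Proposition \ref{lower}. Applying Proposition \ref{upper} with $k=\lfloor4T/K\rfloor+1$ and letting $T\to\infty$ gives $h\leq\frac4K\log\left(N^{15N}K/L\right)$, which is the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MZ theorem}]
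The lower bound follows from $\log(3)>\frac14\log(2)$. For the upper bound, let $q:=\lceil K/L-1\rceil\geq0$. Since $0<x_0\leq1$,
\[1=(1+x_0)^qx_0\geq(1+qx_0)x_0\geq(1+q)x_0^2\geq\frac KL\,x_0^2.\]
So $\log(K/L)\leq2\log(1+1/x_0)$. With $C:=60N\log(N)\geq8$, Theorem \ref{main theorem} gives
\[hK\leq C+8\log\left(1+\frac1{x_0}\right)\leq C\cdot\left(\log(4)+1+\log\left(1+\frac1{x_0}\right)\right).\qedhere\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bon} F. Bonahon, {\em Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

\bibitem{BIPP} M. Burger, A. Iozzi, A. Parreau, M. B. Pozzetti, {\em Currents, systoles, and compactifications of character varieties}, arXiv:1902.07680.

\bibitem{EW} J. Erickson, K. Whittlesey, {\em Greedy optimal homotopy and homology generators}, Proc. 16th ACM--SIAM Symposium on Discrete Algorithms (2005), 1038--1046.

\bibitem{Glo} O. Glorieux, {\em Critical exponent for geodesic currents}, arXiv:1704.06541.

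\bibitem{KS} M. Katz, S. Sabourau, {\em Entropy of systolically extremal surfaces and asymptotic bounds}, Ergod. Th. \& Dynam. Sys. 25 (2005), 1209--1220.

\bibitem{MZ} G. Martone, T. Zhang, {\em Positively ratioed representations}, Comment. Math. Helv. 94 (2019), 273--345, arXiv:1609.01245.

\bibitem{Sab} S. Sabourau, {\em Entropy and systoles on surfaces}, Ergod. Th. \& Dynam. Sys. 26 (2006), 1653--1669.

\bibitem{Tou} G. T. Toussaint, {\em The relative neighbourhood graph of a finite planar set}, Pattern Recognition 12 (1980), 261--268.

\bibitem{Zha} T. Zhang, {\em Degeneration of Hitchin representations along internal sequences}, Geom. Funct. Anal. 25 (2015), 1588--1645.

\end{thebibliography}

\end{document}
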